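\documentclass[11pt]{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}{Question}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ch}{\chi_{\ell}}

\title{List colouring and the greedy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A standard way to bound the chromatic number is to remove largest independent
sets one after another. We prove that the resulting bound also holds, up to an
absolute constant factor, for the list chromatic number of every graph and
hypergraph. The factor is $1+o(1)$ once the bound grows faster than the
logarithm of the number of vertices. As a consequence we determine the largest
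list chromatic number of an $n$-vertex graph with Hall ratio at most $\rho$, up
to a constant factor for all $\rho\ge 2$ and asymptotically, uniformly in $n$,
as $\rho\to\infty$. This closes the gap between a lower bound of Alon and an
upper bound of Norin and Postle.
\end{abstract}

\section{Introduction}

Many bounds on the chromatic number are deduced from a theorem about
independent sets. In this paper we ask how much of this deduction survives when
each vertex has its own set of permitted colours.

Let $G=(V,E)$ be a finite hypergraph whose edges have at least two vertices,
for example a graph. A set of vertices is {\em independent} if it contains no
edge, and $\alpha(S)$ denotes the size of a largest independent subset of
$S\subseteq V$. A colouring of $V$ is {\em proper} if its colour classes are
independent. Given a list $L_v$ of colours for each vertex $v$, an
{\em $L$-colouring} gives every $v$ a colour from $L_v$. The {\em list
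chromatic number} $\ch(G)$, introduced by Vizing \cite{vizing} and by Erd\H{o}s,
Rubin and Taylor \cite{ERT}, is the least $k$ such that a proper $L$-colouring
exists whenever all lists have size $k$.

Without lists, one may give a new colour to a largest independent set, delete
this set and repeat. The number of colours used is controlled by the following
quantity.

\begin{defn*}
For a hypergraph $G$ on $n$ vertices let
$\alpha_G(s):=\min\{\alpha(S)\mid S\subseteq V,\ |S|=s\}$. The
\textit{greedy bound} of $G$ is
$$\gamma(G):=\sum_{s=1}^{n}\frac{1}{\alpha_G(s)}.$$
\end{defn*}

The charging argument used by Johnson \cite{johnson} and Lov\'asz \cite{lovasz}
for greedy covers gives
\begin{equation}\label{eq:greedy}
\chi(G)\le\gamma(G).
\end{equation}
With lists the procedure breaks down at once, since the vertices of an
independent set need not have a colour in common. The usual remedy is to
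distribute the colours at random among the classes of an ordinary colouring,
which gives $\ch(G)\le\chi(G)\log n+1$. The logarithm cannot be dropped from
this inequality. Indeed, Alon \cite{alon92} showed that the complete
$r$-partite graph $K_{m*r}$ with parts of size $m$ satisfies
\begin{equation}\label{eq:alon}
c\,r\log m\le\ch(K_{m*r})\le C\,r\log m
\end{equation}
for all $m,r\ge2$, where $c,C>0$ are absolute constants. We will see that the
logarithm can nevertheless be dropped when $\ch(G)$ is compared with
$\gamma(G)$.

\subsection{Results}

\subsubsection{Graphs and hypergraphs}

Our main theorem is a list version of \eqref{eq:greedy}.

\begin{thm}\label{thm:main}
Let $G$ be a hypergraph on $n$ vertices and let $\gamma=\gamma(G)$. Then
$$\ch(G)\le\gamma+\sqrt{8\gamma\log n}+8\log n.$$
In particular, $\ch(G)\le12\gamma$ always holds, and $\ch(G)\le(1+o(1))\gamma$
when $\gamma/\log n\to\infty$.
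\end{thm}

Two known asymptotic bounds are special cases. Since
$\gamma(K_{m*r})=r(1+\frac12+\dots+\frac1m)$, we recover the upper bound in
Alon's theorem \cite{alon20} that $\ch(K_{m*r})=(1+o(1))r\log m$ as
$m,r\to\infty$. The work of Bollob\'as \cite{bollobas} shows that almost all
graphs on $n$ vertices have $\gamma(G)=(1+o(1))n/(2\log_2n)$, so we also recover
Kahn's theorem (see \cite{alon93}) that almost all graphs have
$\ch(G)=(1+o(1))\chi(G)$.

\subsubsection{Hall ratio}

The {\em Hall ratio} of a graph is the maximum of $|S|/\alpha(S)$ over all
nonempty sets $S$ of vertices. It is the simplest lower bound on the chromatic
number that independent sets provide, and one would like to know how far above
it the list chromatic number can lie.

\begin{defn*}
For integers $n\ge\rho\ge2$, let $f_\ell(n,\rho)$ be the largest list chromatic
number of a graph with $n$ vertices and Hall ratio at most $\rho$.
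\end{defn*}

Complete multipartite graphs give a lower bound through \eqref{eq:alon}. An
upper bound was proved by Norin and Postle \cite[Theorem 6.2]{NP} in their work
on the list version of Hadwiger's conjecture, and it was used again by Postle
\cite{postle}. For $\rho\ge3$ and $n\ge2\rho$ the two bounds read
\begin{equation}\label{eq:gap}
\Omega\big(\rho\log(n/\rho)\big)\le f_\ell(n,\rho)\le O\big(\rho\log^2(n/\rho)\big).
\end{equation}
On the right, one logarithm pays for removing independent sets and the other
for splitting the colours. For the fractional chromatic number a single
logarithm is known to suffice, since sampling one independent set for each
colour gives $\ch(G)\le\chi_f(G)\log n+1$. This does not close the gap, because
Dvo\v{r}\'ak, Ossona de Mendez and Wu \cite{DOW} showed that $\chi_f$ is not
bounded by any function of the Hall ratio.

We show that the lower bound in \eqref{eq:gap} has the right order, and we find
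the asymptotic value. Let
$$h(x):=\int_0^x\frac{dt}{\lceil t\rceil}$$
be the piecewise linear function with $h(m)=1+\frac12+\dots+\frac1m$ at
positive integers $m$.

\begin{thm}\label{thm:hall}
Let $n\ge\rho\ge2$ be integers.
\begin{itemize}
\item[(a)] If $n\ge2\rho$, then $f_\ell(n,\rho)=\Theta\big(\rho\log(n/\rho)\big)$,
with absolute implied constants.
\item[(b)] As $\rho\to\infty$ we have, uniformly over all $n\ge\rho$,
$$f_\ell(n,\rho)=(1+o(1))\,\rho\,h(n/\rho).$$
\end{itemize}
\end{thm}

Thus balanced complete $\rho$-partite graphs are asymptotically extremal when
$\rho$ and $n/\rho$ are both large. This can fail when $n/\rho$ is bounded. For
example $f_\ell(2\rho,\rho)=(3/2+o(1))\rho$, whereas $\ch(K_{2*\rho})=\rho$ by
\cite{ERT}.

For graphs with no $K_t$ minor, the setting of \cite{NP}, a list colouring
bound linear in $t$ was recently obtained in \cite{openai} by an argument that
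uses the excluded minor. That paper also reports a bound of $O(t\log\log t)$
due to Gu and Xu. We have not seen their proof, which may overlap with the
upper bound in part (a).

\subsubsection{Hereditary classes}

A class of hypergraphs is {\em hereditary} if it is closed under taking induced
subhypergraphs. In the classes which arise in Ramsey theory the chromatic
number typically grows like a power of the number of vertices. In this case
passing to lists costs only a constant factor.

\begin{thm}\label{thm:hereditary}
Fix $0<\delta\le1$ and a positive function $f$ such that $f(s)/s^\delta$ is
non-decreasing. Let $\mathcal F$ be a hereditary class in which every member on
$s$ vertices has an independent set of size at least $s/f(s)$. Then every
$G\in\mathcal F$ on $n$ vertices satisfies
$$\ch(G)\le(1/\delta+o(1))f(n),$$
where the $o(1)$ term tends to zero as $n\to\infty$.
\end{thm}

The hypothesis holds in particular if members on $s$ vertices have chromatic
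number at most $f(s)$. As an example, fix $r\ge4$ and let $\theta=(r-2)/(r-1)$.
By the Ramsey bound of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, the theorem
applies to $K_r$-free graphs with $f(s)=C_r\,(s/(2+\log s))^{\theta}$ and
$\delta=\theta/2$. Their list chromatic number is therefore
$O((n/\log n)^{\theta})$. Using only their Hall ratio would lose a factor of
$\log n$, even with Theorem \ref{thm:hall}.

Theorems \ref{thm:main}, \ref{thm:hall} and \ref{thm:hereditary} are proved in
Subsections \ref{sub:general}, \ref{sub:hall} and \ref{sub:hereditary},
respectively. Section \ref{sec:remarks} discusses what remains open. We write
$\log$ for the natural logarithm.

\section{Bounds for list chromatic numbers}

\subsection{General bound}\label{sub:general}

We need two lemmas. The first is the charging argument behind
\eqref{eq:greedy}, stated so that a step may remove only a part of an
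independent set.

\begin{lem}\label{lem:charge}
Let $G=(V,E)$ be a hypergraph and let
$V=U_0\supseteq U_1\supseteq\dots\supseteq U_N\ne\emptyset$. Then
$$\sum_{i=1}^{N}\frac{|U_{i-1}\setminus U_i|}{\alpha(U_{i-1})}\le\gamma(G)-1.$$
\end{lem}

\begin{proof}
If $1\le s\le|U_{i-1}|$, then $U_{i-1}$ contains a set of size $s$, so
$\alpha(U_{i-1})\ge\alpha_G(s)$. Hence
$$\frac{|U_{i-1}\setminus U_i|}{\alpha(U_{i-1})}\le\sum_{s=|U_i|+1}^{|U_{i-1}|}\frac1{\alpha_G(s)}.$$
The ranges of $s$ for different $i$ are disjoint. None of them contains $s=1$,
because $U_N\ne\emptyset$. Since $\alpha_G(1)=1$, summing over $i$ proves the
lemma.
\end{proof}

The second lemma says that a random set of colours contains almost the expected
share of every list.

\begin{lem}\label{lem:min}
Let $|V|=n\ge2$ and $k\ge1$, and for each $v\in V$ let $L_v$ be a subset of size
$k$ of a set $C$ of size $N$. Let $R$ be a uniformly random subset of $C$ of
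size $m$, where $1\le m\le N$, and put $\mu=km/N$. Then
$$\E\min_{v\in V}|L_v\cap R|\ge\mu-\sqrt{2\mu\log n}.$$
\end{lem}

\begin{proof}
Let $p=m/N$. For every $T\subseteq C$ we have
$\P(T\cap R=\emptyset)\le(1-p)^{|T|}$. Indeed, this probability is zero if
$|T|>N-m$, and otherwise it equals $\prod_{j=0}^{|T|-1}\big(1-\frac{m}{N-j}\big)$.

Fix $v\in V$ and $\lambda>0$, and write
$$e^{-\lambda|L_v\cap R|}=\prod_{c\in L_v}\Big(e^{-\lambda}+(1-e^{-\lambda})\mathbf 1_{c\notin R}\Big).$$
When the product is expanded, all coefficients are non-negative. Bounding the
expectation of each term as above, we get
$$\E\,e^{-\lambda|L_v\cap R|}\le\Big(e^{-\lambda}+(1-e^{-\lambda})(1-p)\Big)^k
=\Big(1-p(1-e^{-\lambda})\Big)^k\le e^{-\mu(\lambda-\lambda^2/2)},$$
where the last step uses $1-x\le e^{-x}$ and
$1-e^{-\lambda}\ge\lambda-\lambda^2/2$.

Let $Y=\min_v|L_v\cap R|$. By Jensen's inequality,
$$e^{-\lambda\E Y}\le\E\,e^{-\lambda Y}\le\sum_{v\in V}\E\,e^{-\lambda|L_v\cap R|}\le n\,e^{-\mu(\lambda-\lambda^2/2)}.$$
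Therefore $\E Y\ge\mu-\mu\lambda/2-(\log n)/\lambda$, and we take
$\lambda=\sqrt{2\log n/\mu}$.
\end{proof}

Here is the idea of the main proof. As in Kahn's argument for random graphs
\cite{alon93}, we deal with one colour at a time. As in the random splitting of
colours in \cite{alon92,NP}, we let chance decide which colour goes to which
independent set, and only the vertices whose lists contain that colour receive
it (see \cite{openai} for a similar step). The point is that we do not insist
on finishing an independent set. We choose a new one after every colour, and we
choose it before the next colour is revealed. If there are $N$ colours in total
and the lists have size $k$, then a typical step colours about a $k/N$ fraction
of the current set. Over all $N$ steps these fractions add up to about $k$,
while by Lemma \ref{lem:charge} their sum cannot reach $\gamma(G)$ as long as
some vertex is uncoloured.

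\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\gamma\ge1$, we may assume that $\ch(G)\ge2$, and so $n\ge2$. Let
$k=\ch(G)-1$, and fix lists $L_v$ of size $k$ which admit no proper
$L$-colouring. Let $C=\bigcup_vL_v$ and $N=|C|$. For every nonempty
$U\subseteq V$ fix an independent set $I(U)\subseteq U$ of size $\alpha(U)$.

Let $c_1,\dots,c_N$ be a uniformly random ordering of $C$. Start with $U_0=V$.
At step $i=1,\dots,N$ put $I_i=I(U_{i-1})$ and give the colour $c_i$ to all
$v\in I_i$ with $c_i\in L_v$. Let $U_i$ be the set of vertices which are still
uncoloured.

Each colour is used on an independent set, and only on vertices whose lists
contain it. As there is no proper $L$-colouring, every $U_i$ is nonempty,
whatever the ordering. So the process is well defined, and by Lemma
\ref{lem:charge} the random variables $X_i=|U_{i-1}\setminus U_i|/|I_i|$ always
satisfy
\begin{equation}\label{eq:upper}
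\sum_{i=1}^NX_i\le\gamma-1.
\end{equation}

We now bound $\E X_i$ from below. Let $R_i=\{c_i,\dots,c_N\}$ and
$m=|R_i|=N-i+1$. The colours $c_1,\dots,c_{i-1}$ determine both $I_i$ and
$R_i$, and given these colours $c_i$ is uniformly distributed on $R_i$. Hence
$$\E(X_i\mid c_1,\dots,c_{i-1})=\frac1{|I_i|}\sum_{v\in I_i}\frac{|L_v\cap R_i|}{m}\ge\frac1m\min_{v\in V}|L_v\cap R_i|.$$
The right-hand side depends only on $R_i$, which is a uniformly random subset
of $C$ of size $m$. Taking expectations and applying Lemma \ref{lem:min} gives
$$\E X_i\ge\frac kN-\sqrt{\frac{2k\log n}{Nm}}.$$
We sum this over $i$, use $\sum_{m=1}^Nm^{-1/2}\le2\sqrt N$ and compare with
\eqref{eq:upper}. With $a=\sqrt{8\log n}$ we obtain
\begin{equation}\label{eq:key}
k-a\sqrt k\le\gamma-1.
\end{equation}

If $\sqrt k>a+\sqrt\gamma$, then $k-a\sqrt k=\sqrt k(\sqrt k-a)>\gamma$, which
contradicts \eqref{eq:key}. So $\sqrt k\le a+\sqrt\gamma$, and a second use of
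\eqref{eq:key} yields
$$\ch(G)=k+1\le\gamma+a\sqrt k\le\gamma+a\sqrt\gamma+a^2.$$
This is the claimed inequality. Finally, $\alpha_G(s)\le s$ implies
$\gamma\ge\sum_{s=1}^n1/s\ge\log n$, so the bound is at most
$(9+\sqrt8)\gamma\le12\gamma$.
\end{proof}

\subsection{Hall ratio}\label{sub:hall}

From $\max(1,t)\le\lceil t\rceil\le t+1$ for $t>0$ we see that
\begin{equation}\label{eq:h}
\max(1,\log x)\le h(x)\le1+\log x\qquad\text{for all }x\ge1.
\end{equation}
Also, since $\rho$ is an integer, $\lceil t\rceil$ is constant on each interval
$((s-1)/\rho,s/\rho]$ with $s\in\mathbb N$. This gives
\begin{equation}\label{eq:sum}
\sum_{s=1}^n\frac1{\lceil s/\rho\rceil}=\rho\,h(n/\rho).
\end{equation}

\subsubsection{Upper bounds}

Both upper bounds in Theorem \ref{thm:hall} are contained in the next lemma.

\begin{lem}\label{lem:upper}
Let $n\ge\rho\ge2$ and $\eta=8(1+\log\rho)/\rho$. Then
$$f_\ell(n,\rho)\le(1+\sqrt\eta+\eta)\,\rho\,h(n/\rho).$$
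If $n\ge2\rho$, then also $f_\ell(n,\rho)\le30\rho\log(n/\rho)$.
\end{lem}

\begin{proof}
Let $G$ have $n$ vertices and Hall ratio at most $\rho$, and put
$g=\rho\,h(n/\rho)$. We have $\alpha_G(s)\ge\lceil s/\rho\rceil$, so
$\gamma(G)\le g$ by \eqref{eq:sum}. By \eqref{eq:h},
$$8\log n=8\log\rho+8\log(n/\rho)\le8(1+\log\rho)\,h(n/\rho)=\eta g.$$
The first claim now follows from Theorem \ref{thm:main}. If $n\ge2\rho$, then
the same theorem and \eqref{eq:h} give
$$\ch(G)\le12\rho\big(1+\log(n/\rho)\big)\le12\Big(1+\frac1{\log2}\Big)\rho\log(n/\rho)\le30\rho\log(n/\rho),$$
as required.
\end{proof}

\subsubsection{Lower bounds}

When $n/\rho$ is large we use complete multipartite graphs, whose list
chromatic number is known asymptotically.

\begin{thm}[Alon {\cite[Theorem 3.1]{alon20}}]\label{thm:alon}
For every $\eps>0$ there is an $M$ such that
$\ch(K_{m*r})\ge(1-\eps)r\log m$ whenever $m,r\ge M$.
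\end{thm}

When $n/\rho$ is bounded we use the following classical result, which we state
for the complementary graph.

\begin{thm}[Erd\H{o}s and Rogers \cite{ER}]\label{thm:ER}
For every integer $i\ge2$, every $\beta>0$ and all sufficiently large $t$,
there is a graph on $t$ vertices with no independent set of size $i+1$, in
which every set of at least $\beta t$ vertices contains an independent set of
size $i$.
\end{thm}

In this range the ordinary chromatic number can already be as large as we need.

\begin{lem}\label{lem:lower}
Let $M$ be a positive integer, let $0<\eps<1$ and let $\rho$ be sufficiently
large in terms of $M$ and $\eps$. For every $n$ with $\rho\le n\le M\rho$ there
is a graph $G$ with $n$ vertices and Hall ratio at most $\rho$ such that
$$\chi(G)\ge(1-\eps)\,\rho\,h(n/\rho).$$
\end{lem}

\begin{proof}
Let $d=\lfloor\eps\rho/M^2\rfloor$. Since $\rho$ is large, $d\ge\eps\rho/(2M^2)$.
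For each $1\le i\le M$ take a graph $F_i$ on $\rho$ vertices with no
independent set of size $i+1$, in which any $d$ vertices contain an independent
set of size $i$. For $i=1$ a clique will do, and for $i\ge2$ we apply Theorem
\ref{thm:ER} with $\beta=\eps/(2M^2)$.

Let $q=\lceil n/\rho\rceil\le M$. For $1\le i\le q$ let $n_i$ be the number of
integers $1\le s\le n$ with $\lceil s/\rho\rceil=i$, and let
$m_i=\min(n_i,\rho-Md)$. As $n_i\le\rho$, we have $m_i\ge n_i-Md$. Let $G_i$ be
an induced subgraph of $F_i$ on $m_i$ vertices. Form $G'$ from disjoint copies
of $G_1,\dots,G_q$ by adding all edges between different copies. It has at most
$\sum_in_i=n$ vertices, and we obtain $G$ by adding isolated vertices until
there are exactly $n$.

Let $S$ be a nonempty set of vertices of $G'$ and let $b=\alpha(S)\ge1$. If
$i\le b$, then $S$ has at most $\rho-Md$ vertices in $G_i$. If $i>b$, then $S$
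has fewer than $d$ vertices in $G_i$, as otherwise it would contain an
independent set of size $i$. Thus
$$|S|\le b(\rho-Md)+Md\le b\rho.$$
Adding an isolated vertex to a set increases both its size and its independence
number by one, so $G$ also has Hall ratio at most $\rho$.

A proper colouring of $G$ uses at least $m_i/i$ colours on $G_i$, and no colour
appears on two different graphs $G_i$. By \eqref{eq:sum},
$$\chi(G)\ge\sum_{i=1}^q\frac{n_i-Md}{i}\ge\rho\,h(n/\rho)-M^2d\ge\rho\,h(n/\rho)-\eps\rho.$$
Since $h(n/\rho)\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hall}]
The upper bounds follow from Lemma \ref{lem:upper}, since $\eta$ does not
depend on $n$ and tends to zero as $\rho\to\infty$.

For the lower bounds let $m=\lfloor n/\rho\rfloor$. Adding $n-m\rho$ isolated
vertices to $K_{m*\rho}$ gives a $\rho$-colourable graph on $n$ vertices. Its
Hall ratio is at most $\rho$, so
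\begin{equation}\label{eq:multipartite}
f_\ell(n,\rho)\ge\ch(K_{m*\rho}).
\end{equation}
If $n\ge2\rho$, then $m\ge2$ and $m^2\ge m+1>n/\rho$. Now \eqref{eq:alon} gives
$f_\ell(n,\rho)\ge\frac c2\rho\log(n/\rho)$, which proves part (a).

For part (b) fix $0<\eps<1$. Choose an integer $M$ which is large enough for
Theorem \ref{thm:alon} and satisfies $\log j\ge(1-\eps)(1+\log(j+1))$ for all
$j\ge M$. Let $\rho\ge M$ be large enough for Lemma \ref{lem:lower}. If
$n\le M\rho$, that lemma gives $f_\ell(n,\rho)\ge(1-\eps)\rho\,h(n/\rho)$,
because $\ch\ge\chi$. If $n>M\rho$, then $m\ge M$, and \eqref{eq:multipartite},
Theorem \ref{thm:alon} and \eqref{eq:h} give
$$f_\ell(n,\rho)\ge(1-\eps)\rho\log m\ge(1-\eps)^2\rho\big(1+\log(m+1)\big)\ge(1-\eps)^2\rho\,h(n/\rho).$$
As the threshold for $\rho$ depends only on $\eps$, part (b) follows.
\end{proof}

\subsection{Hereditary classes}\label{sub:hereditary}

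\begin{proof}[Proof of Theorem \ref{thm:hereditary}]
Let $G\in\mathcal F$ have $n$ vertices. Since $\mathcal F$ is hereditary,
$\alpha_G(s)\ge s/f(s)$ for all $1\le s\le n$. Hence
$$\gamma(G)\le\sum_{s=1}^n\frac{f(s)}s\le\frac{f(n)}{n^\delta}\sum_{s=1}^ns^{\delta-1}\le\frac{f(n)}{n^\delta}\int_0^nx^{\delta-1}\,dx=\frac{f(n)}\delta.$$
The case $s=1$ shows that $f(1)\ge1$. So $f(n)\ge n^\delta$, and in particular
$\log n=o(f(n))$. The result now follows from Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

We have shown that the greedy bound governs list colouring as well as ordinary
colouring. By Theorem \ref{thm:hall}(b), the coefficient $1$ of $\gamma$ in
Theorem \ref{thm:main} is best possible. The two error terms appear because
some lists are used up faster than others, and we have no example in which they
are needed.

\begin{qn}
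Does every graph $G$ satisfy $\ch(G)\le\gamma(G)$?
\end{qn}

For fixed $\rho$ the error terms have the same order as the main term. In this
case we determine the order of $f_\ell(n,\rho)$ but not its asymptotic value.
The formula of Gazit and Krivelevich \cite{GK} for complete multipartite graphs
and Theorem \ref{thm:main} show that, as $n\to\infty$,
$$\frac1{\log(\rho/(\rho-1))}-o(1)\le\frac{f_\ell(n,\rho)}{\log n}\le\rho+\sqrt{8\rho}+8+o(1).$$

\begin{qn}
For fixed $\rho\ge3$, does $f_\ell(n,\rho)/\log n$ tend to
$1/\log(\rho/(\rho-1))$?
\end{qn}

Our proof depends on the freedom to order the colours. In the online version of
list colouring an adversary reveals them one at a time, and each colour class
must be chosen immediately. It would be interesting to know whether lists of
size $O(\gamma(G))$ still suffice there.

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey
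numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{alon92} N. Alon, Choice numbers of graphs: a probabilistic approach,
\emph{Combin. Probab. Comput.} 1 (1992), 107--114.

\bibitem{alon93} N. Alon, Restricted colorings of graphs, in \emph{Surveys in
Combinatorics 1993}, London Math. Soc. Lecture Note Ser. 187, Cambridge
University Press, 1993, 1--33.

\bibitem{alon20} N. Alon, Problems and results in extremal combinatorics -- IV,
arXiv:2009.12692.

\bibitem{bollobas} B. Bollob\'as, The chromatic number of random graphs,
\emph{Combinatorica} 8 (1988), 49--55.

\bibitem{DOW} Z. Dvo\v{r}\'ak, P. Ossona de Mendez and H. Wu, 1-subdivisions,
the fractional chromatic number and the Hall ratio, \emph{Combinatorica} 40
(2020), 759--774.

\bibitem{ER} P. Erd\H{o}s and C. A. Rogers, The construction of certain graphs,
\emph{Canad. J. Math.} 14 (1962), 702--707.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs,
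\emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{GK} N. Gazit and M. Krivelevich, On the asymptotic value of the choice
number of complete multi-partite graphs, \emph{J. Graph Theory} 52 (2006),
123--134.

\bibitem{johnson} D. S. Johnson, Approximation algorithms for combinatorial
problems, \emph{J. Comput. System Sci.} 9 (1974), 256--278.

\bibitem{lovasz} L. Lov\'asz, On the ratio of optimal integral and fractional
covers, \emph{Discrete Math.} 13 (1975), 383--390.

\bibitem{NP} S. Norin and L. Postle, Connectivity and choosability of graphs
with no $K_t$ minor, \emph{J. Combin. Theory Ser. B} 158 (2023), 283--300;
arXiv:2004.10367.

\bibitem{openai} OpenAI, A linear list-coloring bound in terms of the Hadwiger
number, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{postle} L. Postle, Further progress towards the list and odd versions
of Hadwiger's conjecture, arXiv:2010.05999.

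\bibitem{vizing} V. G. Vizing, Coloring the vertices of a graph in prescribed
colors (in Russian), \emph{Diskret. Analiz} 29 (1976), 3--10.

\end{thebibliography}

\end{document}
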